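# A short proof of the split-signature Ward correspondence on $S^2\times S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason proved that smooth anti-self-dual connections on $S^2\times S^2$, in split signature, correspond to holomorphic bundles on $\mathbb{CP}^3$ with a unitary structure along $\mathbb{RP}^3$. We give a short self-contained proof for every compact gauge group. Both directions reduce to the linear equation $g+T(ag)=1$, where $T$ is the Cauchy transform in one variable and $a$ is bounded but discontinuous.

## 1. Introduction

Let $M=S^2\times S^2$, with the conformal class of the difference of the two round metrics. Let $G$ be a compact Lie group, not necessarily connected. Write $G_{\mathbb C}$ for its complexification and $\gamma\mapsto\hat\gamma$ for the conjugation of $G_{\mathbb C}$ that fixes $G$.

A *twistor pair* $(\mathcal P,\mathcal R)$ consists of a holomorphic principal $G_{\mathbb C}$-bundle $\mathcal P\to\mathbb{CP}^3$ and a smooth principal $G$-subbundle $\mathcal R\subset\mathcal P|_{\mathbb{RP}^3}$. For $G=U(n)$ this is a holomorphic vector bundle $E$ with a smooth positive definite Hermitian metric $H$ on $E|_{\mathbb{RP}^3}$. Throughout, smooth means $C^\infty$.

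**Theorem** (Mason [M1, Theorems 1–3]).

1. *Isomorphism classes of principal $G$-bundles on $M$ with a smooth anti-self-dual (ASD) connection are in natural bijection with isomorphism classes of twistor pairs.*
2. *Suppose an antiholomorphic map $\tau:\mathcal P\to\mathcal P$ covers complex conjugation, satisfies $\tau(s\gamma)=\tau(s)\hat\gamma$, and fixes $\mathcal R$ pointwise. Then the corresponding connection is pulled back from $M/\mathbb Z_2$, the quotient by the joint antipodal map.*

For $U(n)$, part 2 covers the case where $H$ is induced by an antiholomorphic, antilinear isomorphism $E\to E^*$ over complex conjugation. The map $\tau$ then sends a frame to the dual of its image.

### The previous proof

The theorem builds on Ward's correspondence [W], on work in split signature by Lerner [Le] and Mason–Woodhouse [MW, §10.5], and on the holomorphic discs of LeBrun–Mason [LM]. The only earlier proof I know is Mason's, which later papers such as [Ar, M2] quote. It has two analytic parts.

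* To extend the bundle across $\mathbb{RP}^3$, it constructs a formal power series, realizes it by Borel's lemma, and shows that the resulting $\bar\partial$-potential vanishes to infinite order. It then relies on the Koszul–Malgrange integrability theorem.
* To recover the connection, it trivializes the bundle holomorphically on a Stein neighbourhood of each disc. It then applies Birkhoff's factorization theorem, with smooth parameters, and the Gohberg–Krein theorem [GK] that a positive loop has no nonzero partial indices.

### What is new

The geometric constructions below are Mason's, so the bijection is the same. What is new is that both analytic parts are replaced by one device: **allow the $\bar\partial$-operator to be discontinuous.**

* Near $\mathbb{RP}^3$ we use the parallel frame with no correction. Its $\bar\partial$-potential is discontinuous but bounded, and a Neumann series gives holomorphic frames.
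* On a disc we reflect the $\bar\partial$-potential across the boundary. The result jumps but is bounded. The Fredholm alternative then gives the trivialization and the unitary boundary condition at once.

In both cases the potential is smooth *along* its discontinuity, so the solution is too. The equation itself supplies the remaining derivatives.

Formal series, Borel's lemma, Stein theory, Birkhoff factorization and partial indices therefore drop out, and no integrability theorem is quoted. The analytic inputs are elementary complex analysis, distributional derivatives and the Fredholm alternative. The argument also covers two points that [M1] treats briefly or leaves implicit: the passage from $U(n)$ to general $G$, and the fact that the two constructions are mutually inverse.

The individual techniques have precedents.

* The integral equation is classical [V].
* Treating one variable at a time is the method of Koszul–Malgrange [KM]; see also [DK, §2.2]. Gong [Go] treats bounded potentials by homotopy formulas.
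* Reflection of a bounded coefficient is familiar from the Beltrami equation [AB]. Teleman [Te] studies the gluing of $\bar\partial$-operators in general.
* The positivity argument in §4 is a vanishing lemma in the style of [Z]. Its conclusion, the existence of holomorphic frames that are unitary on the boundary, is known by other methods [PS, Ch. 8], [D].
* The polar coordinates of §2 describe the real blow-up of $\mathbb{RP}^3$; compare [EG].

None of these results is assumed below.

## 2. Geometry

By the Klein correspondence, $M$ is the space of oriented lines $\ell$ in $\mathbb{RP}^3$, and the antipodal map reverses their orientation. The oriented lines through a point form an *$\alpha$-sphere*. We orient $M$ so that $\alpha$-spheres are self-dual.

A real line cuts its complexification into two closed discs. Let $D_\ell$ be the one with oriented boundary $\ell$. Then
$$Y=\{(\ell,Z):Z\in D_\ell\}$$
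is a compact manifold with boundary, with projections $p:Y\to M$ and $q:Y\to\mathbb{CP}^3$. We use two kinds of coordinates on $Y$.

**Polar coordinates.** Take a standard affine chart $\mathbb C^3\subset\mathbb{CP}^3$, with coordinate $z=x+iy$. Then $q^{-1}(\mathbb C^3)=\mathbb R^3\times[0,\infty)\times S^2$, with
$$q(x,r,\omega)=x+ir\omega,\qquad p(x,r,\omega)=\text{the line through $x$ with direction }\omega. \tag{1}$$
So $q$ identifies the interior of $Y$ with the complex manifold $\mathbb{CP}^3\setminus\mathbb{RP}^3$. Its fibres over real points are the $\alpha$-spheres.

**Disc coordinates.** Identify $\mathbb R^4$ with $\mathbb C^2$, with coordinates $(\zeta,\eta)$. The real planes $\eta=u\zeta+\bar v\bar\zeta$, for $(u,v)\in\mathbb C^2$, give a chart of $M$, and such charts cover $M$. Extend $\zeta,\bar\zeta,\eta,\bar\eta$ complex linearly to homogeneous coordinates on $\mathbb{CP}^3$. Then
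$$q(u,v,\lambda)=[\,1:\lambda:u+\lambda\bar v:v+\lambda\bar u\,],\qquad|\lambda|\le1 .$$
The commuting vector fields
$$\partial_{\bar\lambda},\qquad L_1=\partial_{\bar u}-\lambda\partial_v,\qquad L_2=\partial_{\bar v}-\lambda\partial_u$$
annihilate the components of $q$, so they span $T^{0,1}$ in the interior. On $|\lambda|=1$ we have $\bar L_1=-\bar\lambda L_2$, so there $L_1,L_2$ span the complexified tangent spaces of the $\alpha$-spheres.

Two lines meet exactly when $|u-u'|=|v-v'|$, so the conformal class is that of $|du|^2-|dv|^2$. The self-dual components of a curvature form $F$ are the three coefficients of
$$F(L_1,L_2)=F_{\bar u\bar v}+\lambda(F_{u\bar u}-F_{v\bar v})-\lambda^2F_{uv}.$$
Consequently
$$F\text{ is ASD}\iff F\text{ vanishes on every $\alpha$-sphere}\iff(p^*F)^{0,2}=0 . \tag{2}$$

**Matchings.** Let $(P,A)$ be a principal $G$-bundle with connection on $M$, and put $P_{\mathbb C}=P\times_GG_{\mathbb C}$. We say that $(P,A)$ *matches* $(\mathcal P,\mathcal R)$ if there is a smooth identification $p^*P_{\mathbb C}=q^*\mathcal P$ of principal bundles over $Y$ such that:

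* **(a)** $p^*P=q^*\mathcal R$ over $\partial Y$;
* **(b)** in the interior, local holomorphic sections of $\mathcal P$ are annihilated by the $(0,1)$-part of the pulled-back connection.

To write out (b), let $e$ be a local section of $P$, with connection form $A$, and let $s$ be a local holomorphic section of $\mathcal P$. If $e=sh$, then (b) says that $h^{-1}\bar\partial h=(p^*A)^{0,1}$, that is,
$$\partial_{\bar\lambda}h=0,\qquad h^{-1}L_jh=A(L_j)\quad(j=1,2). \tag{3}$$

We shall show that matching is the required bijection.

## 3. The linear equation

Embed $G$ in some $SU(n)$. We use the standard description of the complexification [C, Ch. VI], [BD, §III.8]. The group $G_{\mathbb C}\subset SL_n(\mathbb C)$ is the Zariski closure of $G$ in the space $M_n(\mathbb C)$ of matrices. Its Lie algebra is $\mathfrak g_{\mathbb C}=\mathfrak g\oplus i\mathfrak g$, and $(\xi,k)\mapsto e^{i\xi}k$ is a diffeomorphism $\mathfrak g\times G\to G_{\mathbb C}$. In particular $G_{\mathbb C}\cap U(n)=G$.

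Derivatives are taken in the sense of distributions. A distribution annihilated by $\bar\partial$ is a holomorphic function. By mollification, the Leibniz rule holds whenever the factors and the derivatives occurring in it are locally bounded.

Let $T$ be convolution with $1/(\pi\lambda)$ on $\mathbb C$. On compactly supported distributions, $\partial_{\bar\lambda}T=T\partial_{\bar\lambda}=1$.

**Lemma 1.** *Let $a:\mathbb C\to\mathfrak g_{\mathbb C}$ be bounded, measurable and supported in a fixed disc. Consider continuous maps $g:\mathbb{CP}^1\to M_n(\mathbb C)$ satisfying*
$$\partial_{\bar\lambda}g+ag=0\quad\text{on }\mathbb C. \tag{4}$$

*(i) Every solution with $g(\infty)=1$ takes values in $G_{\mathbb C}$.*

*(ii) Suppose the only solution with $g(\infty)=0$ is zero. Then exactly one solution has $g(\infty)=1$. This persists for nearby $a$, and the solution depends smoothly on $a$ in the supremum norms.*

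*Proof.* (i) Let $\phi$ be a polynomial on $M_n(\mathbb C)$ that is invariant under left multiplication by $G$. Then $\partial_{\bar\lambda}\phi(g)=-d\phi_g(ag)=0$, so $\phi(g)\equiv\phi(1)$ by Liouville's theorem. Taking $\phi=\det$ shows that every value $c$ of $g$ is invertible.

If $c\notin G_{\mathbb C}$, then $G_{\mathbb C}$ and $G_{\mathbb C}c$ are disjoint algebraic sets. By the Nullstellensatz, some polynomial is $0$ on the first and $1$ on the second. Its average over $G$ contradicts $\phi(c)=\phi(1)$.

(ii) By Liouville's theorem, (4) is equivalent to
$$g+T(ag)=g(\infty).$$
The kernel $1/(\pi\lambda)$ is locally integrable and tends to $0$ at infinity. So $g\mapsto T(ag)$ is a compact operator on continuous functions on $\mathbb{CP}^1$, by Arzelà–Ascoli. It depends linearly and boundedly on $a$. Apply the Fredholm alternative and the smoothness of operator inversion. ∎

**Lemma 2.** *Let $g(t,\nu)$ be defined on an open subset of $\mathbb R^d\times N$, where $N$ is a manifold with boundary. Suppose that $g$ and all its $t$-derivatives are continuous. Suppose also that, in the interior, each first $\nu$-derivative of $g$ has the form $\Lambda g$, where $\Lambda$ is a linear differential operator in $t$ whose coefficients are smooth in $(t,\nu)$ up to the boundary. Then $g$ is smooth up to the boundary.*

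*Proof.* By induction, every derivative of $g$ has the form $\Lambda g$ for such an operator, so it is continuous up to the boundary. ∎

## 4. From twistor pairs to connections

**Proposition A.** *Every twistor pair matches an ASD connection, which is unique up to isomorphism.*

*Proof.* A *unitary disc* over $\ell$ is a smooth section of $\mathcal P$ over $D_\ell$ that is holomorphic inside and has boundary values in $\mathcal R$.

Two unitary discs over $\ell$ differ by a holomorphic map $\psi:D_\ell\to G_{\mathbb C}$ with boundary values in $G$. On the circle $\psi^*=\psi^{-1}$, so neither $\psi$ nor $\psi^*$ has negative Fourier modes. Hence $\psi$ is a constant in $G$.

**Step 1: unitary discs exist.** Work in disc coordinates, with $(u,v)$ in a small ball $U$. Choose a smooth section $f$ of $q^*\mathcal P$ over the contractible set $U\times\{|\lambda|\le1\}$.

We may assume that $f$ is holomorphic in $\lambda$ near $\lambda=0$. Indeed, if $fc$ is a holomorphic section near $\lambda=0$, multiply $f$ by $c(u,v,\chi(\lambda)\lambda)$, where $\chi$ is a cutoff with small support, equal to $1$ near $0$. We may also assume that $f$ lies in $\mathcal R$ on $|\lambda|=1$. For this, multiply by the factor $e^{i\xi}$ given by the polar decomposition, with $\xi$ cut off to a neighbourhood of the circle.

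Write $f=sh$ locally, with $s$ holomorphic, and put $a=h^{-1}\partial_{\bar\lambda}h$. This is independent of $s$, takes values in $\mathfrak g_{\mathbb C}$, and vanishes near $\lambda=0$. A section $fg$ is holomorphic in $\lambda$ exactly when $\partial_{\bar\lambda}g+ag=0$.

For any matrix function put $g^\dagger(\lambda)=g(1/\bar\lambda)^*$. Extend $a$ by reflection:
$$a=\bar\lambda^{-2}a^\dagger\qquad(|\lambda|>1).$$
The extension is bounded, compactly supported and $\mathfrak g_{\mathbb C}$-valued. It satisfies the same identity for $0<|\lambda|<1$. So if $g$ solves (4), the chain rule gives
$$\partial_{\bar\lambda}g^\dagger=\bar\lambda^{-2}g^\dagger a^\dagger=g^\dagger a\quad\text{on }\mathbb C\setminus\{0\}.$$
Thus $g^\dagger g$ is bounded and holomorphic there, and therefore
$$g^\dagger g\ \text{ is constant.} \tag{5}$$

Suppose $g(\infty)=0$. The constant is then zero. Since $g^\dagger=g^*$ on the circle, $g$ vanishes there. Inside the disc, the locally defined functions $hg$ and $g^\dagger h^{-1}$ are holomorphic and have zero boundary values. By Schwarz reflection and the identity theorem, $g$ and $g^\dagger$ vanish throughout the disc. So $g=0$ on $\mathbb{CP}^1$.

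Lemma 1 now gives a $G_{\mathbb C}$-valued solution with $g(\infty)=1$. By (5), $g\,g(1)^{-1}$ is unitary on the circle, so it lies in $G$ there. Hence $e=f\,g\,g(1)^{-1}$ is a unitary disc.

**Step 2: smoothness.** The coefficient $a$ is smooth up to the circle from each side, and rotations preserve the circle. Therefore
$$(u,v,\theta)\longmapsto e^{-i\theta}a(u,v,e^{i\theta}\,\cdot\,)$$
is a smooth map into $L^\infty$. The normalized solution for this coefficient is $g(u,v,e^{i\theta}\,\cdot\,)$. By Lemma 1(ii), all derivatives of $g$ in $(u,v,\theta)$ are continuous.

For $\lambda=\varrho e^{i\theta}$ with $0<\varrho<1$, equation (4) reads
$$\partial_\varrho g=-i\varrho^{-1}\partial_\theta g-2e^{-i\theta}ag .$$
By Lemma 2, $g$ is smooth for $0<\varrho\le1$. Near $\lambda=0$ it is holomorphic in $\lambda$, so it is smooth there by Cauchy's formula. Thus $e$ is a smooth family of unitary discs.

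Two such families differ by a smooth $G$-valued function of $(u,v)$. So the unitary discs form a smooth principal $G$-bundle $P\to M$. Evaluation identifies $p^*P_{\mathbb C}$ with $q^*\mathcal P$, and (a) holds.

**Step 3: the connection.** This step is Ward's argument [W]. Let $e$ be a local section of $P$. Now write $e=sh$, with $s$ holomorphic, and put $B_j=h^{-1}L_jh$. Since $L_j$ annihilates holomorphic functions, $B_j$ is independent of $s$. It is therefore defined for all $|\lambda|\le1$, and it is holomorphic in $\lambda$.

On the boundary write $e=\rho k$, where $\rho$ is a local section of $\mathcal R$ and $k$ is $G$-valued. As $L_j$ is tangent there to the fibres of $q$,
$$B_j=k^{-1}L_jk\qquad(|\lambda|=1). \tag{6}$$
Hence $B_1^*=-k^{-1}\bar L_1k=\bar\lambda B_2$ on the circle. Comparing Fourier series gives
$$B_1=\beta_0+\lambda\beta_1,\qquad B_2=\beta_1^*+\lambda\beta_0^*,$$
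where $\beta_0,\beta_1$ are smooth $\mathfrak g_{\mathbb C}$-valued functions of $(u,v)$. So exactly one 1-form satisfies (3), namely
$$A=\beta_0\,d\bar u-\beta_0^*\,du+\beta_1^*\,d\bar v-\beta_1\,dv ,$$
and it is $\mathfrak g$-valued.

Condition (3) is independent of coordinates. It shows that replacing $e$ by $e\kappa$ replaces $A$ by $\kappa^{-1}A\kappa+\kappa^{-1}d\kappa$. We therefore have a connection on $P$ satisfying (b). It is ASD because $[L_1,L_2]=0$ gives
$$F(L_1,L_2)=L_1B_2-L_2B_1+[B_1,B_2]=0 .$$

**Uniqueness.** Let $(P',A')$ match the same pair. By (a) and (3), local sections of $P'$ are smooth families of unitary discs. This identifies $P'$ with $P$, and (3) then gives $A'=A$. ∎

## 5. From connections to twistor pairs

Call a function or form on an open subset of $\mathbb C^3$ *tame* if it and all its derivatives in $x=\operatorname{Re}z$ are locally bounded. Products of tame forms are tame. If both $g$ and $\bar\partial g$ are tame, then $g$ and all its $x$-derivatives are locally Lipschitz, because $\partial_{y_j}=i\partial_{x_j}-2i\partial_{\bar z_j}$.

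**Lemma 3.** *Let $a=\sum a_j\,d\bar z_j$ be a tame $\mathfrak g_{\mathbb C}$-valued form with $\bar\partial a+a\wedge a=0$. Near each point there is a $G_{\mathbb C}$-valued function $g$, continuous together with all its $x$-derivatives, such that $\bar\partial g+ag=0$.*

*Proof.* Take the point to be $0$. If $g$ is $G_{\mathbb C}$-valued and $g,\bar\partial g$ are tame, then the gauge transformation $a\mapsto g^{-1}(\bar\partial g+ag)$ preserves the hypotheses. (Here $g^{-1}$ is polynomial in the entries of $g$, since $\det g=1$.)

Suppose that $a_j=0$ for $j<m$. We find such a transformation that makes $a_j=0$ near $0$ for $j\le m$. Doing this for $m=1,2,3$ proves the lemma.

Give matrix-valued functions and forms on $\mathbb C^3$ the complete norm $\|\phi\|=\|\phi\|_\infty+\|\bar\partial\phi\|_\infty$. Let $T_m$ denote $T$ acting in the variable $z_m$. For a $(0,1)$-form $\phi$ supported in a fixed ball,
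$$\partial_{\bar z_j}T_m\phi_m=\phi_j+T_m(\partial_{\bar z_j}\phi_m-\partial_{\bar z_m}\phi_j),$$
so $\|T_m\phi_m\|\le C\|\phi\|$. If $b$ is such a form, the Leibniz rule shows that the operator $K_bg=T_m(b_mg)$ has norm at most $C'\|b\|$.

Replace $a$ by its pull-back under $z\mapsto\varepsilon z$. Put $b=\chi(z_1)\chi(z_2)\chi(z_3)\,a$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. Both $b$ and $\bar\partial b$ are tame and $O(\varepsilon)$, because $\bar\partial a=-a\wedge a$. For small $\varepsilon$ we may therefore define
$$g=(1+K_b)^{-1}1=\sum_{l\ge0}(-K_b)^l\,1,\qquad\text{so that}\qquad\partial_{\bar z_m}g+b_mg=0 .$$

By tameness, the real translates $b(\cdot+t)$ depend smoothly on $t\in\mathbb R^3$ in the norm $\|\cdot\|$. Hence so do the translates $g(\cdot+t)=(1+K_{b(\cdot+t)})^{-1}1$. Thus $g$ and $\bar\partial g$ are tame, and in particular $g$ is continuous. By Lemma 1(i), $g$ is $G_{\mathbb C}$-valued on almost every $z_m$-line, and therefore everywhere.

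For $j<m$, the equation $\bar\partial a+a\wedge a=0$ gives $\partial_{\bar z_j}a_m=0$. So every term of the series is holomorphic in $z_j$ for small $|z_j|$, and so is $g$. The transformed form therefore has $a_j=0$ near $0$ for all $j\le m$. ∎

**Lemma 4.** *(i) If $\phi,\psi$ are locally bounded forms on an open subset of $\mathbb C^3$, and $\bar\partial\phi=\psi$ off $\mathbb R^3$, then $\bar\partial\phi=\psi$ everywhere.*

*(ii) Let $V\subset\mathbb{CP}^3$ be open. A continuous map $q^{-1}(V)\to G_{\mathbb C}$ that is holomorphic in the interior is the pull-back of a holomorphic map $V\to G_{\mathbb C}$.*

*Proof.* (i) Multiply $\phi$ by a cutoff that vanishes for $|y|\le\varepsilon$ and equals $1$ for $|y|\ge2\varepsilon$. The error term is $O(\varepsilon^{-1})$ on a set whose volume is locally $O(\varepsilon^3)$. Let $\varepsilon\to0$.

(ii) Since $q$ is proper, the map defines a locally bounded function on $V$, holomorphic off $\mathbb{RP}^3$. By (i) it extends holomorphically. By continuity, the extension takes values in the closed set $G_{\mathbb C}$ and pulls back to the given map. ∎

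**Proposition B.** *Every ASD connection $(P,A)$ matches a twistor pair, which is unique up to isomorphism.*

*Proof.* Call a smooth section of $p^*P_{\mathbb C}$ over $q^{-1}(V)$ a *holomorphic frame over $V$* if the $(0,1)$-part of the connection annihilates it in the interior. We first construct one near each point of $\mathbb{CP}^3$.

Use the polar coordinates (1). Choose a smooth section $f$ of $p^*P$ over $\mathbb R^3\times\{0\}\times\{\omega_0\}$, for a fixed $\omega_0\in S^2$. Extend it by parallel transport over each $\alpha$-sphere $\{x\}\times\{0\}\times S^2$. This is possible because the connection is flat there, by (2), and $S^2$ is simply connected. Finally, extend $f$ to be independent of $r$, which makes sense because $p$ is independent of $r$.

In this smooth frame the connection form is $\sum A_j(x,\omega)\,dx_j$, with $A_j$ smooth. Its $(0,1)$-part is
$$a=\tfrac12\sum_jA_j\bigl(x,\,y/|y|\bigr)\,d\bar z_j .$$
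This form may be discontinuous along $\mathbb R^3$, but it is tame. By (2) it satisfies $\bar\partial a+a\wedge a=0$ off $\mathbb R^3$, and hence everywhere by Lemma 4(i).

Let $g$ be given by Lemma 3. For $y=r\omega\ne0$, its equation reads
$$\partial_{y_j}g=i\bigl(\partial_{x_j}+A_j(x,\omega)\bigr)g .$$
First derivatives in $(r,\omega)$ are combinations of the $\partial_{y_j}$ with coefficients smooth up to $r=0$. So $g\circ q$ is smooth by Lemma 2, and $s=f\cdot(g\circ q)$ is a holomorphic frame.

By Lemma 4(ii), the transition functions between holomorphic frames are holomorphic $G_{\mathbb C}$-valued functions on open subsets of $\mathbb{CP}^3$. They define a holomorphic bundle $\mathcal P$ and an identification $q^*\mathcal P=p^*P_{\mathbb C}$ satisfying (b).

At a boundary point $(x,0,\omega)$, the fibre of $p^*P$ is
$$fG=s(x)\,g(x)^{-1}G\subset\mathcal P_x .$$
This is independent of $\omega$ and smooth in $x$. It defines $\mathcal R$, and (a) holds.

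**Uniqueness.** In any matching, local holomorphic sections of $\mathcal P$ pull back to holomorphic frames, by (b). By Lemma 4(ii), every holomorphic frame arises in this way. So $(P,A)$ determines $\mathcal P$, and (a) then determines $\mathcal R$. ∎

## 6. Proof of the theorem

By Propositions A and B, matching is a bijection between the two sets of isomorphism classes. This proves part 1.

For part 2, let $e$ be a unitary disc over $\ell$. Then $Z\mapsto\tau(e(\bar Z))$ is a unitary disc over the oppositely oriented line, with the same boundary values. This defines a smooth $G$-equivariant lift of the antipodal map to $P$. The lift is an involution, because a unitary disc is determined by its boundary values.

By (6), the restriction of $A$ to an $\alpha$-sphere is $k^{-1}dk$, which depends only on boundary values. The antipodal map preserves each $\alpha$-sphere, and their tangent planes span $TM$. So the involution preserves the connection. Since the antipodal map has no fixed points, $(P,A)$ descends to $M/\mathbb Z_2$. ∎
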